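\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\WR}{WR(\boldsymbol{z},\boldsymbol{Q})}
\newcommand{\Mono}{\mathit{Mono}}
\newcommand{\Poly}{\mathit{Poly}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\ncc}{N_{cc}}
\newcommand{\Spec}{\mathscr{P}}

\title{A short proof of the phase transition for the Widom--Rowlinson model
with non-integrable radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

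\begin{document}
\maketitle

\begin{abstract}
We consider the continuum Widom--Rowlinson model in $\R^d$ with $q$ colours,
each having its own activity and its own law of radii. Dereudre and Houdebert
proved that a polychromatic Gibbs measure exists at small activity, whatever
the laws of the radii. When no law has a finite $d$-th moment, this gives at
least $q+1$ extremal phases. We give a short, self-contained proof of their
theorem. One application of Jensen's inequality shows that a large cube is
unlikely to be monochromatic, and both polychromaticity and the DLR equations
follow from this. The proof gives an explicit range of activities and shows
that every free boundary limit is itself a polychromatic Gibbs measure. We also
reprove their theorem on large activities in the symmetric case, under weaker
hypotheses. These hypotheses turn out to be necessary and sufficient for their
conjecture that only the ordered phases survive.
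\end{abstract}

\section{Introduction}

The subject of this paper is the continuum Widom--Rowlinson model in $\R^d$
with $q$ colours and random radii. Balls of colour $i$ are thrown according to
a Poisson process of activity $z_i$, with radii of law $Q_i$. The only
interaction is that two balls of different colours may not meet. The model is
called symmetric when $z_i$ and $Q_i$ do not depend on $i$. Its infinite volume
states are the stationary solutions of the DLR equations, which form a convex
set $\WR$.

With two colours and a fixed radius, the model goes back to Widom and Rowlinson
\cite{WR}. Ruelle \cite{Ru71} showed by a contour argument that the colours
separate at large activity. Proofs through percolation were found in
\cite{CCK,GH}, and non-symmetric models were treated by Pirogov--Sinai theory in
\cite{BKL}. Random radii with a finite $d$-th moment lead to the same picture,
see \cite{HTH,Ho}.

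Dereudre and Houdebert \cite{DH15,DH} found a different behaviour when
$\int r^dQ_i(dr)=\infty$ for all $i$. A Poisson process of a single colour then
covers the space, so there are $q$ ordered phases at every activity. The main
theorem of \cite{DH}, Theorem~2 there, says that at small activity there is also
a Gibbs measure in which different colours coexist. Their proof takes a limit of
finite volume measures by compactness of the level sets of the specific entropy
\cite{GZ}. It bounds the specific entropy of this limit from above, and that of
all monochromatic measures from below. This shows that the limit is
polychromatic with positive probability. One must then condition on that event
and prove the DLR equations for the conditioned measure, a step for which
\cite{DH} refers to the symmetric case in \cite{DH15}. We know of no other
proof.

Our purpose is to replace this argument with one finite volume estimate. Cut the
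box into cubes of side $m$. The balls that cross the grid change the logarithm
of the partition function by at most $\delta_m$ per unit volume, where
$\delta_m\to0$. Without them the cubes are independent, and forcing a cube to
be monochromatic costs a fixed amount per unit volume. By Jensen's inequality,
the proportion of monochromatic cubes therefore tends to $0$ as $m\to\infty$.
So the limit is polychromatic with probability one. A very large ball makes
every cube inside it monochromatic, so the same estimate keeps such balls away
from the origin, and the DLR equations pass to the limit. Specific entropy,
stochastic domination and conditioning are not needed.

Several ingredients are borrowed. The lower bound on the partition function by
balls confined to cubes is that of \cite{DH}, and the use of different colours
to screen distant balls comes from \cite{DH15}. The linear form of the DLR
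equations is Ruelle's \cite{Ru70}, and extracting limits from bounded densities
is classical, see \cite{Ru70} and \cite[Appendix~B]{Ja}. The Jensen step is a
form of the usual entropy inequality. What is new is its use on cubes whose side
tends to infinity.

It is conjectured in \cite{DH} that, for non-integrable radii, all Gibbs measures
are monochromatic at large activity. Theorem~3 there proves this for free
boundary limits of the symmetric model along thin boxes, under two conditions on
the radii. We recover that theorem for arbitrary boxes and extend it to all Gibbs
measures. We keep the random cluster representation and the renewal idea of
\cite{DH}, but we run the renewal along a space-filling curve, a device familiar
from geometric probability \cite{St}. The resulting conditions are sharp. In
particular the conjecture fails for some non-integrable laws.

Section~\ref{s:prel} fixes the notation and Section~\ref{s:res} states the
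results. Section~\ref{s:small} contains the whole proof of the main theorem.
Sections~\ref{s:large} and~\ref{s:sharp} deal with large activities and are not
needed for it.

\section{Preliminaries}\label{s:prel}

\subsection{Space}

Fix $d\ge1$ and $q\ge2$. A \emph{particle} is a triple
$(x,r,i)\in\R^d\times\R^+\times\{1,\dots,q\}$, seen as the closed ball $B(x,r)$
with colour $i$. A \emph{configuration} $\omega$ is a set of particles with
finitely many centres in each bounded set. Configurations carry the usual
$\sigma$-algebra, and $\omega-x$ is the translate of $\omega$ by $-x$.

For a set $E$ of particles we put $\omega_E=\omega\cap E$. A set
$\Lambda\subset\R^d$, of volume $|\Lambda|$, also stands for the set of particles
centred in it. We write $\Lambda^\inn$ for the set of particles whose ball is
contained in $\Lambda$. For $m>0$, let $C_m=[0,m[^d$.

A configuration is \emph{authorized} if balls of different colours never meet.
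This event is called $\A$, and it is preserved when particles are removed. The
event $\Mono$ consists of the configurations with at most one colour, and $\Poly$
is its complement. A probability measure $P$ is \emph{polychromatic} if
$P(\Poly)=1$.

We write $P(f)=\int f\,dP$. A function is \emph{local} if it depends only on
$\omega_\Delta$ for some bounded $\Delta$. Convergence of probability measures
always means convergence of $P(f)$ for all bounded local $f$.

\subsection{Poisson point processes}

Let $\boldsymbol z=(z_1,\dots,z_q)$ be non-negative activities and
$\boldsymbol Q=(Q_1,\dots,Q_q)$ probability measures on $\R^+$. Put
\[
\bar z=\sum_iz_i,\qquad z_*=\max_iz_i,\qquad
\mu(dx\,dr\times\{i\})=z_i\,dx\,Q_i(dr).
\]
For a set $E$ of particles with $\mu(E)<\infty$, define
\[
\lambda_E(f)=\sum_{k\ge0}\frac1{k!}\int_{E^k}f(\{X_1,\dots,X_k\})\,
\mu(dX_1)\cdots\mu(dX_k).
\]
This is $e^{\mu(E)}$ times the law of the Poisson process of intensity $\mu$ on
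$E$. It gives mass $1$ to the empty configuration, and
$\lambda_{E\cup E'}=\lambda_E\otimes\lambda_{E'}$ when $E$ and $E'$ are disjoint.
By dominated convergence,
\begin{equation}\label{e:delta}
\mu(C_m^\inn)=\sum_iz_i\int(m-2r)_+^d\,Q_i(dr)=(\bar z-\delta_m)\,m^d,
\qquad\text{with }\lim_{m\to\infty}\delta_m=0 .
\end{equation}
No moment of the radii is required here.

\subsection{Widom--Rowlinson measures}

The partition function $\Xi(E)=\lambda_E(\A)$ increases with $E$. Balls contained
in disjoint cubes do not meet, so
\begin{equation}\label{e:prod}
\Xi\Big(\bigcup_j(x_j+C_m)^\inn\Big)=\Xi(C_m^\inn)^k
\qquad\text{for $k$ disjoint cubes }x_j+C_m .
\end{equation}
For a bounded Borel set $\Delta\subset\R^d$, put
\[
\Xi(\Delta|\omega)=\int\1_\A(\xi\cup\omega_{\Delta^c})\,\lambda_\Delta(d\xi),
\qquad
\Spec_\Delta f(\omega)=\frac1{\Xi(\Delta|\omega)}
\int(\1_\A f)(\xi\cup\omega_{\Delta^c})\,\lambda_\Delta(d\xi),
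\]
with $\Spec_\Delta f(\omega)=0$ if the denominator vanishes. Note that
$\Xi(\Delta|\omega)\ge1$ for $\omega\in\A$.

\begin{definition}
The set $\WR$ of Widom--Rowlinson measures consists of the stationary probability
measures $P$ such that, for each bounded Borel set $\Delta$, we have
$\Xi(\Delta|\omega)>0$ almost surely and the DLR equation
$P(f)=P(\Spec_\Delta f)$ holds for all bounded measurable $f$.
\end{definition}

Such a measure gives probability one to $\A$.

Let $\pi^i$ be the law of the Poisson process of colour $i$ alone. Suppose that
$z_i>0$ and $\int r^dQ_i(dr)=\infty$. The balls of colour $i$ that contain a given
bounded set $\Delta$ then have infinite $\mu$-measure. So $\pi^i$-almost surely
one of them is present and centred outside $\Delta$. It forbids every other colour
in $\Delta$, while colour $i$ is unconstrained. Hence $\pi^i\in\WR$. Being ergodic,
$\pi^i$ is extremal. It is the $i$-th \emph{ordered phase}.

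\subsection{Free boundary condition}

For bounded $\Lambda$, let $P_\Lambda=\1_\A\lambda_\Lambda/\Xi(\Lambda)$. Fix any
sequence of boxes $\Lambda_n$ all of whose sides tend to infinity, and set
\[
\bar P_n=\frac1{|\Lambda_n|}\int_{\Lambda_n}P_{\Lambda_n-x}\,dx .
\]
This is the law of $\omega-x$, where $\omega$ has law $P_{\Lambda_n}$ and $x$ is
uniform in $\Lambda_n$. In \cite{DH} the complement of the box is filled with
independent copies before shifting. For bounded local $f$ this changes
$\bar P_n(f)$ by $o(1)$, so the cluster points are the same.

Fix $m$. For $u\in C_m$, let $G_{n,u}$ be the set of $x\in u+m\Z^d$ such that
$x+C_m\subset\Lambda_n$. Uniformly in $u$, it has $(1-o(1))|\Lambda_n|/m^d$
elements. For a bounded function $f$ of $\omega_{C_m}$, Fubini's theorem gives
\begin{equation}\label{e:avg}
\bar P_n(f)=\frac1{|\Lambda_n|}\int_{C_m}P_{\Lambda_n}(f_{n,u})\,du+o(1),
\qquad\text{where }f_{n,u}(\omega)=\sum_{x\in G_{n,u}}f(\omega-x).
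\end{equation}

\section{Results}\label{s:res}

\subsection{The $(q+1)$-th phase at small activity}

The following statement contains both assertions of \cite[Theorem~2]{DH}. It also
contains the small activity half of \cite[Theorem~3]{DH}.

\begin{theorem}\label{t:small}
Let $d\ge1$, let $\boldsymbol Q$ be arbitrary and let $0<a<1$. Choose $\ell>0$ so
large that
\[
\int(1-2r/\ell)_+^d\,Q_i(dr)\ge\frac{1+a}2\qquad\text{for all }i .
\]
Let $z_i=z\alpha_i$, where $(\alpha_i)$ is a probability vector with
$\max_i\alpha_i\le a$, and suppose that
\[
0<z<(1-a)\,\ell^{-d}.
\]
Then $(\bar P_n)$ has cluster points, and each of them is a polychromatic
Widom--Rowlinson measure.
\end{theorem}

The threshold depends on $(\alpha_i)$ only through $a$. Smallness of the activity
is used only to check the following criterion, which asks that on one cube the
mixture have more weight than any single colour.

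\begin{proposition}\label{p:crit}
The conclusion of Theorem~\ref{t:small} holds whenever
\begin{equation}\label{e:crit}
\Xi(C_\ell^\inn)>\exp(z_*\ell^d)\qquad\text{for some }\ell>0 .
\end{equation}
\end{proposition}

Both statements are proved in Section~\ref{s:small}.

\begin{corollary}
If $\alpha_i>0$ and $\int r^dQ_i(dr)=\infty$ for all $i$, then $\WR$ has at least
$q+1$ extremal points for small $z$.
\end{corollary}

\begin{proof}
As in \cite{DH}, we use the standard fact that every element of $\WR$ is a mixture
of ergodic, hence extremal, elements of $\WR$ \cite[Chapter~14]{Ge}. Almost every
component of a polychromatic measure is polychromatic, and so differs from
$\pi^1,\dots,\pi^q$.
\end{proof}

\subsection{Large activities in the symmetric case}

Now let $z_i=z$ and $Q_i=Q$ for all $i$, and put $M(L)=\int\min(r,L)^d\,Q(dr)$. The
relevant conditions are
\begin{equation}\label{e:cond}
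\liminf_{L\to\infty}\frac{M(L)}{\log L}>0
\qquad\text{and}\qquad Q(\{0\})<\frac1q .
\end{equation}
The first one implies $\int r^dQ(dr)=\infty$.

\begin{theorem}\label{t:large}
Assume \eqref{e:cond}. For $z$ large enough, $\bar P_n$ converges to
$\frac1q\sum_i\pi^i$, and $\WR$ is the convex hull of $\pi^1,\dots,\pi^q$.
\end{theorem}

This contains the large activity half of \cite[Theorem~3]{DH}. The hypotheses there
are $Q(\{0\})<1/q$ and
\[
\int_1^\infty\exp\Big(-\int_1^uQ(]r,\infty[)\,dr\Big)du<\infty .
\]
The outer integrand is non-increasing and integrable, hence $o(1/u)$. So
$\log u\le\int_1^uQ(]r,\infty[)\,dr\le M(u)$ for large $u$, and \eqref{e:cond} holds.

\begin{theorem}\label{t:sharp}
If one of the conditions \eqref{e:cond} fails, then $\WR$ contains a polychromatic
measure for every $z>0$.
\end{theorem}

For example, let $Q(]r,\infty[)=1/(r^d\log r)$ for large $r$. Then
$M(L)\sim d\log\log L$. These radii are non-integrable, yet a polychromatic phase
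exists at every activity. Theorems~\ref{t:large} and~\ref{t:sharp} thus settle the
conjecture of \cite{DH} in the symmetric case. We do not treat large non-symmetric
activities.

\section{Proof of Theorem \ref{t:small}}\label{s:small}

We first check \eqref{e:crit}. Put $v=z\ell^d$, so that $0<v<1-a$. Configurations
with at most one particle are authorized. Since $\log(1+s)\ge s-s^2/2$ for $s\ge0$,
\[
\log\Xi(C_\ell^\inn)\ge\log\Big(1+\frac{1+a}2\,v\Big)
\ge\frac{1+a}2\,v-\frac{v^2}2>av\ge z_*\ell^d .
\]
It remains to prove Proposition~\ref{p:crit}. Write
$\Xi(C_\ell^\inn)=e^{(z_*+c)\ell^d}$ with $c>0$. By \eqref{e:prod},
\begin{equation}\label{e:lower}
\Xi(C_m^\inn)\ge e^{(z_*+c)m^d}\qquad\text{for every multiple $m$ of }\ell .
\end{equation}

\subsection{Construction of a cluster point}

Let $\Delta\subset\Lambda$. Since
$\lambda_\Lambda=\lambda_\Delta\otimes\lambda_{\Lambda\setminus\Delta}$ and
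$\lambda_\Delta(\{\emptyset\})=1$, the measure $P=P_\Lambda$ satisfies Ruelle's
equation
\begin{equation}\label{e:ruelle}
P(f)=\int P(f^\xi)\,\lambda_\Delta(d\xi),\qquad\text{where }
f^\xi(\omega)=\1_{\{\omega_\Delta=\emptyset\}}\,(\1_\A f)(\xi\cup\omega).
\end{equation}
Applying this to $\Delta\cap\Lambda$, we see that for all bounded $\Delta$ and
$\Lambda$ the law of $\omega_\Delta$ under $P_\Lambda$ is at most $\lambda_\Delta$.
Under $\bar P_n$ it therefore has a density with values in $[0,1]$ with respect to
the finite measure $\lambda_\Delta$. Such densities form a weakly sequentially
compact subset of $L^2(\lambda_\Delta)$. By diagonal extraction and Kolmogorov's
extension theorem, every subsequence of $(\bar P_n)$ has a convergent subsequence.

Let $P$ be a cluster point. From now on $n$ runs along a subsequence with
$\bar P_n\to P$. The measure $P$ is stationary, because the symmetric difference of
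$\Lambda_n$ and $\Lambda_n+y$ has volume $o(|\Lambda_n|)$ for each $y$. Also
$P(\A)=1$, because $\A$ is the intersection of the local events
$\{\omega_{B(0,k)}\in\A\}$, $k\ge1$.

\subsection{The cluster point is polychromatic}

The next estimate is the core of the proof.

\begin{proposition}\label{p:key}
For every multiple $m$ of $\ell$,
\[
P(\omega_{C_m}\in\Mono)\le\varepsilon_m:=\frac{\delta_m+m^{-d}\log(q+1)}{c}.
\]
\end{proposition}

\begin{proof}
Let $f(\omega)=\1_{\Mono}(\omega\cap C_m^\inn)$ and $t=cm^d$. It is enough to show
that $P(f)\le\varepsilon_m$. The configurations of a given colour have
$\lambda_{C_m^\inn}$-mass at most $e^{z_*m^d}$. So, by \eqref{e:lower},
\begin{equation}\label{e:one}
\int e^{tf}\1_\A\,d\lambda_{C_m^\inn}\le\Xi(C_m^\inn)+q\,e^{t+z_*m^d}
\le(q+1)\,\Xi(C_m^\inn).
\end{equation}
Fix $u\in C_m$. Let $k$ be the cardinality of $G_{n,u}$ and
$E=\bigcup_{x\in G_{n,u}}(x+C_m)^\inn$. We have
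$\Xi(\Lambda_n)\ge\Xi(E)=\Xi(C_m^\inn)^k$. Drop all the constraints that involve a
particle outside $E$. The integral below then factorizes over the $k$ cubes and the
set $\Lambda_n\setminus E$, and \eqref{e:one} gives
\[
P_{\Lambda_n}\big(e^{tf_{n,u}}\big)
=\frac1{\Xi(\Lambda_n)}\int e^{tf_{n,u}}\1_\A\,d\lambda_{\Lambda_n}
\le e^{\mu(\Lambda_n\setminus E)}(q+1)^k .
\]
By \eqref{e:delta}, uniformly in $u$,
\[
\mu(\Lambda_n\setminus E)=\bar z|\Lambda_n|-k(\bar z-\delta_m)m^d
=(\delta_m+o(1))|\Lambda_n| .
\]
Jensen's inequality now yields
\[
cm^d\,P_{\Lambda_n}(f_{n,u})
\le\big(\delta_m+m^{-d}\log(q+1)+o(1)\big)|\Lambda_n| .
\]
Insert this in \eqref{e:avg} and let $n\to\infty$.
\end{proof}

Since $\varepsilon_m\to0$, we obtain $P(\Mono)=0$.

\subsection{The cluster point satisfies the DLR equations}

Let $D_m=B(0,(2\sqrt d+1)m)$. The number $\kappa$ of cubes $x+C_m$, $x\in m\Z^d$,
contained in $D_m$ depends only on $d$. Let $W_m$ be the local event that each of
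these cubes contains centres of two different colours.

\begin{lemma}\label{l:shield}
If $\omega\in\A\cap W_m$, every ball of $\omega$ that meets $B(0,m)$ is centred in
$D_m$.
\end{lemma}

\begin{proof}
This is clear for balls of radius less than $\sqrt d\,m$. Suppose that a ball $B$ of
$\omega$ has radius at least $\sqrt d\,m$ and contains a point $y\in B(0,m)$.
Shrinking $B$ towards $y$, we find a ball $B'\subset B$ of radius $\sqrt d\,m$ that
contains $y$. Thus $B'\subset D_m$. The grid cube containing the centre of $B'$ has
diameter $\sqrt d\,m$, so it lies in $B'$. All particles centred in that cube have the
colour of $B$, which contradicts $W_m$.
\end{proof}

Fix a bounded Borel set $\Delta$ and a local function $f$ with $|f|\le1$. The inclusion
$\Delta\subset\Lambda_n-x$ holds for all $x\in\Lambda_n$ outside a set of volume
$o(|\Lambda_n|)$. So \eqref{e:ruelle} gives
\begin{equation}\label{e:approx}
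\bar P_n(f)=\int\bar P_n(f^\xi)\,\lambda_\Delta(d\xi)+o(1).
\end{equation}
Fix a finite configuration $\xi$. Take a multiple $m$ of $\ell$ so large that $B(0,m)$
contains $\Delta$, the balls of $\xi$, and the region on which $f$ depends. By
Lemma~\ref{l:shield}, on $\A\cap W_m$ the function $f^\xi$ agrees with the local
function $\omega\mapsto f^\xi(\omega_{D_m})$. Moreover
$\bar P_n(W_m^c)\to P(W_m^c)\le\kappa\varepsilon_m$, by stationarity and
Proposition~\ref{p:key}. Therefore
\[
\limsup_n|\bar P_n(f^\xi)-P(f^\xi)|\le4\kappa\varepsilon_m .
\]
Letting $m\to\infty$ shows that $\bar P_n(f^\xi)\to P(f^\xi)$. By dominated convergence
in \eqref{e:approx}, $P$ satisfies \eqref{e:ruelle} for bounded local $f$. Both sides
are integrals of $f$ against finite measures, so the equation holds for all bounded
measurable $f$. It can be rewritten as
\[
P(f)=\int\1_{\{\omega_\Delta=\emptyset\}}\,\Xi(\Delta|\omega)\,
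\Spec_\Delta f(\omega)\,P(d\omega).
\]
Since $\Spec_\Delta\Spec_\Delta f=\Spec_\Delta f$, the right-hand side is unchanged when
$f$ is replaced by $\Spec_\Delta f$. Hence $P(f)=P(\Spec_\Delta f)$. Finally
$\Xi(\Delta|\omega)\ge1$ on $\A$, so $P\in\WR$. This proves Proposition~\ref{p:crit} and
Theorem~\ref{t:small}. \qed

\section{Proof of Theorem \ref{t:large}}\label{s:large}

\subsection{Random cluster representation}

Let $\pi$ be the law of the Poisson process of uncoloured balls with intensity
$z\,dx\,Q(dr)$, and $\pi_\Lambda$ its restriction to $\Lambda$. A finite family of balls
whose union has $\ncc$ connected components has $q^{\ncc}$ authorized colourings. So,
for $g\ge0$ not depending on the colours, we have the Fortuin--Kasteleyn identity of
\cite{CCK,GH}:
\begin{equation}\label{e:fk}
\int g\,\1_\A\,d\lambda_\Lambda=e^{z|\Lambda|}\,\pi_\Lambda(q^{\ncc}g).
\end{equation}
Choose $\theta>1$ such that $p=q^\theta$ satisfies $pQ(\{0\})<1$, and let $\theta'$ be the
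conjugate exponent. We need two lemmas, which are proved in Section~\ref{s:lemmas}.

\begin{lemma}\label{l:renew}
For $z$ large enough, $\log\pi_{\Lambda_n}(p^{\ncc})=o(|\Lambda_n|)$.
\end{lemma}

\begin{lemma}\label{l:bc}
If $P$ is stationary and $P(\A)=1$, then
$\int\log\Xi(\Lambda_n|\omega)\,P(d\omega)\ge(z-o(1))|\Lambda_n|$.
\end{lemma}

Let $z$ be as in Lemma~\ref{l:renew}. Let $P$ be either a cluster point of $(\bar P_n)$ or
an element of $\WR$. In both cases $P$ is stationary and $P(\A)=1$; the construction of
cluster points in Section~\ref{s:small} did not use \eqref{e:crit}. We claim that erasing
the colours turns $P$ into $\pi$.

Let $f$ be a function of $\omega_{C_m}$ that does not depend on the colours, with $|f|\le1$
and $\pi(f)=0$. Then $\pi(e^{sf})\le\cosh s\le e^{s^2/2}$. For fixed $t>0$, H\"older's
inequality, the independence of the cubes and Lemma~\ref{l:renew} give, uniformly in $u$,
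\begin{equation}\label{e:holder}
\log\pi_{\Lambda_n}\big(q^{\ncc}e^{tf_{n,u}}\big)
\le o(|\Lambda_n|)+\frac{\theta't^2}2\,\frac{|\Lambda_n|}{m^d}.
\end{equation}

Suppose first that $P$ is a cluster point. We have $\Xi(\Lambda_n)\ge e^{z|\Lambda_n|}$. So,
by Jensen's inequality and \eqref{e:fk}, $tP_{\Lambda_n}(f_{n,u})$ is at most the left-hand
side of \eqref{e:holder}. Then \eqref{e:avg} gives $P(f)\le\theta't/2$.

Suppose next that $P\in\WR$. The DLR equation, Jensen's inequality and \eqref{e:fk} give
\[
tP(f_{n,u})\le\int\log\Spec_{\Lambda_n}\big(e^{tf_{n,u}}\big)\,dP
\le z|\Lambda_n|-\int\log\Xi(\Lambda_n|\omega)\,P(d\omega)
+\log\pi_{\Lambda_n}\big(q^{\ncc}e^{tf_{n,u}}\big).
\]
By stationarity, Lemma~\ref{l:bc} and \eqref{e:holder}, we again get $P(f)\le\theta't/2$.

Let $t\to0$ and apply the same argument to $-f$. This gives $P(f)=0$, and the claim follows
by stationarity.

Under $\pi$, every bounded set is almost surely contained in one ball. Since $P(\A)=1$, it
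follows that $P(\Mono)=1$. Condition $P$ on a colour $i$ of positive probability and erase
the colours. The result is stationary and absolutely continuous with respect to the ergodic
measure $\pi$, so it equals $\pi$. Thus $P$ is a convex combination of the $\pi^i$.
Conversely, all such combinations belong to $\WR$. A cluster point of $(\bar P_n)$ is
invariant under permutations of the colours, so its weights equal $1/q$. By compactness the
whole sequence converges. \qed

\subsection{Proof of the lemmas}\label{s:lemmas}

\subsubsection{Proof of Lemma \ref{l:renew}}

It suffices to show that $b:=\sup_m\pi_{C_m}(p^{\ncc})$ is finite. Indeed $\ncc$ is
subadditive and at most the number of balls. Cutting $\Lambda_n$ into cubes of side $m$ and
a remainder of volume $o(|\Lambda_n|)$ therefore gives
\[
\log\pi_{\Lambda_n}(p^{\ncc})\le m^{-d}|\Lambda_n|\log b+o(|\Lambda_n|),
\]
and $m$ is arbitrary.

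We use the following classical property of the Peano curve \cite{Mi}. There are a constant
$K=K(d)$ and a map $h:[0,1]\to[0,1]^d$ that carries Lebesgue measure to Lebesgue measure and
satisfies $|h(s)-h(t)|\le K|s-t|^{1/d}$. For $d=1$ one takes the identity. By scaling, there
is such a map from $[0,m^d]$ to $[0,m]^d$ with the same $K$. So $\pi_{C_m}$ is the law of the
balls $B(h(t),r)$, where $(t,r)$ runs over a Poisson process of intensity $z\,dt\,Q(dr)$ on
$[0,m^d]\times\R^+$.

Call $(r/K)^d$ the \emph{reach} of the point $(t,r)$. Say that a point at time $t$ is
\emph{new} if every point at a time $s<t$ has reach less than $t-s$. A point that is not new
has its centre in an earlier ball. The earliest point of each component is therefore new, and
$\ncc$ is at most the number $J$ of new points. Put
\[
F(u)=\int\min\big((r/K)^d,u\big)\,Q(dr)=K^{-d}M(Ku^{1/d}),\qquad
I(z)=z\int_0^\infty e^{-zF(u)}\,du .
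\]
The function $F$ is concave, with $F(0)=0$ and $F(\infty)=\infty$. For almost every $u$, the
probability that a reach is at least $u$ equals $F'(u)$.

Consider new points at times $t_1<\dots<t_k$, and put $t_0=0$ and $u_j=t_j-t_{j-1}$. No point
of $]t_{j-1},t_j[$ may reach $t_j$, an event of probability $e^{-zF(u_j)}$. For $j\ge2$, the
point at $t_{j-1}$ must also have reach less than $u_j$, which has probability $1-F'(u_j)$.
These conditions are independent. The multivariate Mecke formula \cite[Theorem~4.4]{LP} gives,
for $k\ge1$,
\[
\E\binom Jk\le I(z)\Big(z\int_0^\infty(1-F'(u))\,e^{-zF(u)}\,du\Big)^{k-1}
=I(z)\,(I(z)-1)^{k-1}.
\]
Since $p^J=\sum_k(p-1)^k\binom Jk$, we get $b<\infty$ as soon as $(p-1)(I(z)-1)<1$.

By \eqref{e:cond}, $F(u)$ is at least a positive multiple of $\log u$ for large $u$. So $I(z)$
is finite for large $z$. Write $I(z)=\int_0^\infty e^{-zF(v/z)}\,dv$. By concavity, $zF(v/z)$
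increases to $(1-Q(\{0\}))v$ as $z\to\infty$. Dominated convergence gives
\[
\lim_{z\to\infty}(p-1)(I(z)-1)=\frac{(p-1)\,Q(\{0\})}{1-Q(\{0\})}<1 ,
\]
which proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{l:bc}}

Fix $m$ and let $\omega\in\A$. Call a cube $x+C_m$, $x\in G_{n,0}$, \emph{blocked} if it meets
two balls of $\omega_{\Lambda_n^c}$ of different colours. Each unblocked cube can be filled
freely with balls contained in it, all of one suitable colour. So $\log\Xi(\Lambda_n|\omega)$
is at least $(z-\delta_m/q)m^d$ times the number of unblocked cubes.

Take $j\ge\sqrt d\,m$ and suppose that $x+D_j\subset\Lambda_n$. If $x+C_m$ is blocked, then
$\omega\in\Poly$, and $\omega-x\notin W_j$ by Lemma~\ref{l:shield}. By stationarity this has
probability at most
\[
\kappa\,P\big(\omega\in\Poly,\ \omega_{[-j/2,j/2[^d}\in\Mono\big),
\]
which tends to $0$ as $j\to\infty$. For fixed $j$, only $o(|\Lambda_n|)$ of the cubes violate
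$x+D_j\subset\Lambda_n$. The expected number of unblocked cubes is therefore
$(1-o(1))|\Lambda_n|/m^d$. Let $n\to\infty$ and then $m\to\infty$. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

By Proposition~\ref{p:crit}, it is enough to find $m$ with $\Xi(C_m^\inn)>e^{zm^d}$.

Suppose first that $Q(\{0\})\ge1/q$. Particles of radius $0$ almost never meet each other, so
\[
\Xi(C_m^\inn)\ge e^{qzQ(\{0\})m^d}\ge e^{zm^d}.
\]
If $Q(\{0\})=1$, the second inequality is strict. Otherwise the first is strict for large $m$,
because configurations made of a single ball of positive radius add positive mass.

Suppose now that $\liminf M(L)/\log L=0$. Fix $s$ with $Q([0,s])\ge1/2$, and cut $C_{kL}$ into
$k^d$ cubes of side $L$. Centre in each of them exactly one particle of colour $2$, with radius
at most $s$. These choices have total weight at least $(zL^d/2)^{k^d}$. Then add arbitrary
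particles of colour $1$ that have radius at most $L$ and avoid the balls of colour $2$. The
particles of colour $1$ so excluded have $\mu$-measure at most
\[
zk^d\Big(L^dQ(]L,\infty[)+|B(0,1)|\int_{[0,L]}(r+s)^d\,Q(dr)\Big)\le c_0\,zk^d\,(1+M(L)),
\]
where $c_0$ depends only on $d$ and $s$. Hence
\[
k^{-d}\log\Xi(C_{kL})\ge zL^d+\log(zL^d/2)-c_0\,z\,(1+M(L)).
\]
We can choose $L$ so that the right-hand side equals $(z+\eta)L^d$ with $\eta>0$. Put $m=kL$.
Dropping the constraints on particles outside $C_m^\inn$ and using \eqref{e:delta}, we get
\[
\Xi(C_m^\inn)\ge e^{-\delta_mm^d}\,\Xi(C_m)\ge e^{(z+\eta-\delta_m)m^d}.
\]
This exceeds $e^{zm^d}$ for large $k$. \qed

\begin{thebibliography}{99}

\bibitem{BKL} J.~Bricmont, K.~Kuroda and J.~L.~Lebowitz.
The structure of Gibbs states and phase coexistence for non-symmetric continuum
Widom--Rowlinson models.
\emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 121--138.

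\bibitem{CCK} J.~T.~Chayes, L.~Chayes and R.~Koteck\'y.
The analysis of the Widom--Rowlinson model by stochastic geometric methods.
\emph{Comm. Math. Phys.} 172 (1995), 551--569.

\bibitem{DH15} D.~Dereudre and P.~Houdebert.
Infinite volume continuum random cluster model.
\emph{Electron. J. Probab.} 20 (2015). arXiv:1507.02891.

\bibitem{DH} D.~Dereudre and P.~Houdebert.
Phase transition for continuum Widom--Rowlinson model with random radii.
\emph{J. Stat. Phys.} 174 (2019). arXiv:1712.01729.

\bibitem{Ge} H.-O.~Georgii.
\emph{Gibbs Measures and Phase Transitions}, 2nd edition. De Gruyter, 2011.

\bibitem{GH} H.-O.~Georgii and O.~H\"aggstr\"om.
Phase transition in continuum Potts models.
\emph{Comm. Math. Phys.} 181 (1996), 507--528.

\bibitem{GZ} H.-O.~Georgii and H.~Zessin.
Large deviations and the maximum entropy principle for marked point random fields.
\emph{Probab. Theory Related Fields} 96 (1993), 177--204.

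\bibitem{HTH} C.~Hofer-Temmel and P.~Houdebert.
Disagreement percolation for Gibbs ball models.
\emph{Stochastic Process. Appl.} 129 (2019). arXiv:1709.04286.

\bibitem{Ho} P.~Houdebert.
Percolation results for the continuum random cluster model.
\emph{Adv. in Appl. Probab.} 50 (2018). arXiv:1610.07391.

\bibitem{Ja} S.~Jansen.
Cluster expansions for Gibbs point processes.
\emph{Adv. in Appl. Probab.} 51 (2019). arXiv:1807.10725.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Mi} S.~C.~Milne.
Peano curves and smoothness of functions.
\emph{Adv. Math.} 35 (1980), 129--157.

\bibitem{Ru70} D.~Ruelle.
Superstable interactions in classical statistical mechanics.
\emph{Comm. Math. Phys.} 18 (1970), 127--159.

\bibitem{Ru71} D.~Ruelle.
Existence of a phase transition in a continuous classical system.
\emph{Phys. Rev. Lett.} 27 (1971), 1040--1041.

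\bibitem{St} J.~M.~Steele.
\emph{Probability Theory and Combinatorial Optimization}. SIAM, 1997.

\bibitem{WR} B.~Widom and J.~S.~Rowlinson.
New model for the study of liquid--vapor phase transitions.
\emph{J. Chem. Phys.} 52 (1970), 1670--1684.

\end{thebibliography}
\end{document}
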